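\documentclass[12pt]{article}
\usepackage{theorem}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}

\theoremstyle{change}
\theorembodyfont{\normalfont}
\newtheorem{atom}{}[section]
\theorembodyfont{\normalfont\itshape}
\newtheorem{thm}[atom]{Theorem.}
\newtheorem{prop}[atom]{Proposition.}
\newtheorem{lem}[atom]{Lemma.}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\ra}{\rightarrow}
\newcommand{\kb}{{\bar k}}

\begin{document}

\title{On the Picard groups of non-projective normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Key words:} non-projective surface, Picard group, N\'eron--Severi group.}
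\footnotetext{\emph{Mathematics subject classification (2020):} 14C22, 14J17.}}

\begin{abstract}
Over any field that is not algebraic over a finite field, we determine the intersection forms of the normal proper surfaces in each birational class. The only obstructions come from the Hodge index theorem and the degrees of closed points, and every remaining lattice is the Picard group of a non-projective surface with two singular points. Over algebraically closed fields of characteristic zero we classify the N\'eron--Severi groups together with their torsion. We also decide which function fields, of any dimension and over any field, have a normal proper model with trivial Picard group.
\end{abstract}

\section{Introduction}

Our purpose is to find all intersection forms carried by non-projective normal surfaces, one birational class at a time. A \emph{variety} is an integral proper scheme $X$ over a field $k$ with $H^0(X,\O_X)=k$, and a \emph{surface} is a variety of dimension two. We call $k$ \emph{locally finite} if it is algebraic over a finite field.

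A normal surface is projective if it has at most one singular point, by Zariski's criterion \cite[Cor.~4, p.~328]{Kl1}, or if $k$ is locally finite, by Artin \cite[Cor.~2.11]{Ar}. Nagata \cite{Na} showed that function fields of dimension at least two have non-projective normal models, provided in dimension two that $k$ is sufficiently large. Over uncountable fields, Schr\"oer \cite{Sch} constructed three non-projective normal surfaces birational to the product of $\PP^1$ and a curve. One has trivial Picard group, one has Picard group $\ZZ$ with zero intersection form, and one has a class of positive square. This answered two questions of Kleiman \cite[p.~664]{SGA6} and left open the case of countable fields. A related example is due to Koll\'ar \cite[3.46]{Ko1}. Recently Fujino, Moriyama and Sato \cite{FMS} adapted Schr\"oer's construction to obtain non-projective log canonical surfaces over every algebraically closed field that is not locally finite. In dimension three there are toric varieties with trivial Picard group \cite{Ei}.

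\bigskip
We replace the examples by a classification. A \emph{lattice} is a free abelian group of finite rank with an integer-valued symmetric bilinear form. Call it \emph{admissible} if it is zero or contains a negative definite sublattice of corank one. Equivalently, it is negative definite, or negative semidefinite with radical of rank one, or of signature $(1,r-1)$ where $r$ is the rank. The \emph{index} of a regular surface is the greatest common divisor of the degrees of its closed points. We write $\Pic^\tau$ for the group of numerically trivial classes, $\N=\Pic/\Pic^\tau$ and $\NS=\Pic/\Pic^\circ$. The base change of $Z$ to the separable closure $k^s$ is denoted $Z^s$.

\begin{thm}\label{A}
Let $k$ be a field that is not locally finite, and $X$ a regular surface over $k$ of index $\delta$. For a lattice $\Lambda$ the following are equivalent:

{\rm (a)} $\Lambda\simeq\N(Z)$ for some normal surface $Z$ birational to $X$.

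{\rm (b)} $\Lambda$ is admissible, and its form takes values in $\delta\ZZ$.

{\rm (c)} There is a non-projective normal surface $Z$ birational to $X$, with exactly two singular points, such that $H^1(Z,\O_Z)=0$ and
$$\Pic(Z^s)=\Pic(Z)=\N(Z)\simeq\Lambda .$$
\end{thm}

For instance, every admissible lattice is the Picard group of a non-projective rational surface over $\QQ$. By the results of Zariski and Artin, neither the number of singular points in (c) nor the hypothesis on $k$ can be improved. Over algebraically closed fields we can prescribe torsion as well.

\begin{thm}\label{B}
Let $k$ be algebraically closed and not locally finite, $X$ a smooth surface, $T\subset\Pic(X)$ a finite subgroup of order invertible in $k$, and $\Lambda$ an admissible lattice. Then there is a non-projective normal surface $Z$ birational to $X$, with exactly two singular points, such that $\NS(Z)=\Pic(Z)\simeq T\oplus\Lambda$, compatibly with the forms.

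In characteristic zero, a finitely generated abelian group with an integer-valued symmetric bilinear form is therefore the N\'eron--Severi group of a normal surface birational to $X$ if and only if its torsion subgroup embeds into $\Pic(X)$ and its quotient by the torsion is admissible.
\end{thm}

The condition on the order of $T$ cannot be omitted (see \ref{ptorsion}); we do not classify $p$-torsion in characteristic $p$. The last result strengthens Nagata's theorem and determines its exact range.

\begin{thm}\label{C}
Let $K$ be a finitely generated extension of an arbitrary field $k$, of transcendence degree $n\geq1$. Then $K$ has a normal proper model $Z$ with $\Pic(Z)=0$ if and only if either $n\geq3$, or $n=2$ and $k$ is not locally finite. If moreover $K$ has a regular projective model, then $Z$ can be chosen with exactly two singular points, and not with fewer.
\end{thm}

Like Nagata, we make a curve contractible by blowing up points on it. Like Schr\"oer, we contract two curves separately and patch the results. The new step is to control all the invertible sheaves that survive. The first contraction produces many Weil divisors that are not $\QQ$-Cartier. We use them to choose points on the second curve with a prescribed group of linear relations, and an elementary lemma on lattices says which relations to prescribe. N\'eron's specialization theorem takes the place of uncountability.

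\bigskip
Picard groups are written additively, and degrees and intersection numbers are taken over $k$. A normal variety stays normal and integral over $k^s$, but may become non-reduced over the algebraic closure $\kb$. For a regular, geometrically connected, projective curve $C$, let $\bar C$ be the normalization of $(C_\kb)_{\rm red}$. The map $\bar C\ra C_\kb$ is a finite universal homeomorphism, and an isomorphism in characteristic zero. Hence the kernel of $\Pic(C_\kb)\ra\Pic(\bar C)$ is torsion.

\section{A divisor that can be contracted}

This section collects the geometric tools, which work over any field. A \emph{contraction} of a divisor $D$ is a birational morphism onto a normal variety which maps $D$ to a point and is an isomorphism over the complement of that point.

\begin{atom}\label{bertini}
We use Bertini's theorem in the following form. Let $Y$ be a reduced projective scheme of pure positive dimension, and $H$ an ample class. For suitable arbitrarily large $m$, some member of $|mH|$ is a reduced Cartier divisor. It can be taken regular if $Y$ has only finitely many singular points.

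Indeed, it suffices that the divisor be regular on the regular locus of $Y$, and avoid the generic points of the singular locus and the finitely many points of depth one and codimension at least two \cite[Lemme 3.1]{Be}. For finite $k$ this is provided by \cite[Thm.~1.2]{Po}. For infinite $k$, perfect or not, a general member of a very ample system will do; see \cite{GK}.
\end{atom}

\begin{lem}\label{restrict}
Let $X$ be a normal projective variety of dimension $n\geq2$, and $H$ very ample. For $m\gg0$ and every $D\in|mH|$, the maps $H^1(X,\O_X)\ra H^1(D,\O_D)$ and $\Pic^\tau(X^s)\ra\Pic(D^s)$ are injective. If $n\geq3$, so is $\Pic(X^s)\ra\Pic(D^s)$.
\end{lem}

\begin{proof}
This is the Enriques--Severi--Zariski argument. Embed $X$ in $\PP^e$ by $H$. The sheaves $\mathcal E^j=\mathcal{E}xt^j(\O_X,\omega_{\PP^e})$ vanish for $j\geq e-1$, since $X$ has depth at least two at closed points. Let $L\in\Pic^\tau(X^s)$. By duality, $H^1(X^s,L-mH)$ vanishes as soon as the groups $H^i(X^s,\mathcal E^j(mH-L))$ with $i+j=e-1$ do. By Fujita's vanishing theorem \cite{Fu}, this holds for all $m$ beyond a bound independent of $L$.

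The case $L=0$ gives the first assertion. If $L$ is trivial on $D^s$, it has a non-zero section, and being numerically trivial it is trivial. Finally, if $n\geq3$, any class $L$ that is trivial on $D^s$ satisfies $L\cdot H^{n-1}=L^2\cdot H^{n-2}=0$, and so is numerically trivial by \cite[Thm.~6.3]{Kl2}.
\end{proof}

\begin{atom}\label{blowup}
Let $X$ be a normal variety, and $X'\ra X$ the blow-up of a reduced subscheme $B$ that is locally defined by a regular sequence of length two. The exceptional divisor $E$ is a $\PP^1$-bundle over $B$. It is thus a reduced Cartier divisor with normal complement, so $X'$ is normal. Recall that $H^1(X',\O_{X'})=H^1(X,\O_X)$, and that $\Pic(X')$ is the direct sum of $\Pic(X)$ and the free group on the connected components of $E$.
\end{atom}

\begin{lem}\label{contract}
Let $X$ be a normal projective variety, $D$ a connected effective Cartier divisor, and $A$ a class with $A-D$ very ample. Suppose that a section $t$ of $A$ cuts out a reduced Cartier divisor $B$ on $D$. On the blow-up $X'$ of $B$, the strict transform $D'\simeq D$ has a contraction to a projective variety.
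\end{lem}

\begin{proof}
Let $s$ be the equation of $D$, and $u_i$ a basis for the sections of $A-D$. The sections $t$ and $su_i$ generate $\mathcal I_B(A)$, so they define a morphism on $X'$ by the class $A-E$. The preimage of the point $(1:0:\dots:0)$ is exactly $D'$. Projecting from this point gives the blow-down $X'\setminus D'\ra X$, followed by an embedding. Since $A-E$ is positive on the fibres of $E\ra B$, no curve meeting $X'\setminus D'$ is contracted. Now take the Stein factorization.
\end{proof}

\begin{atom}\label{patch}
Contractibility of $D$ persists under blow-ups with centre disjoint from $D$. Suppose that two disjoint divisors $D_1,D_2$ on a normal variety $X$ have contractions $X\ra Z_1$ and $X\ra Z_2$. Remove the image of $D_2$ from $Z_1$ and the image of $D_1$ from $Z_2$, and glue along $X\setminus(D_1\cup D_2)$. We obtain a normal scheme $Z$ of finite type with a proper surjective morphism $X\ra Z$, so $Z$ is separated and proper. The maps $\Pic(Z)\ra\Pic(X)$ and $H^1(Z,\O_Z)\ra H^1(X,\O_X)$ are injective, and their images restrict to zero on the $D_i$.
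\end{atom}

\begin{atom}\label{descend}
Conversely, let $C$ be a contractible regular connected curve on a regular surface, with $-C^2>\deg\omega_C$. Then \emph{an invertible sheaf that is trivial on $C$ descends under the contraction}. Indeed, $H^1(C,\O_C(-nC))=0$ for all $n\geq1$ by duality. A trivializing section therefore lifts to all infinitesimal neighbourhoods of $C$. By the theorem on formal functions, the sheaf is trivial over a neighbourhood of the image point.
\end{atom}

\section{Curves and points in general position}

In this section $k$ is not locally finite, so any finite amount of data is defined over an infinite, finitely generated subfield. We produce curves that detect numerical classes, and points on them without unexpected linear relations. Both rest on N\'eron's specialization theorem \cite{Ne}, which we need over a finite cover of the parameter space. The proof is the usual one \cite[\S11.1]{Se}.

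\begin{lem}\label{neron}
Let $F$ be an infinite, finitely generated field, $U$ a dense open subset of an affine space over $F$, and $V\ra U$ a finite surjective morphism with $V$ integral. Let $\mathcal A\ra V$ be an abelian scheme. For a Zariski dense set of $u\in U(F)$, there is a single point $v\in V$ over $u$, and $\mathcal A(V)\ra\mathcal A(\kappa(v))$ has finite kernel.
\end{lem}

\begin{proof}
Shrinking $U$, we may assume that $V$ is normal. The group $G=\mathcal A(V)$ is finitely generated, by the Mordell--Weil--Lang--N\'eron theorem. Fix a prime $q$ invertible in $F$. Since $G/qG$ is finite, a single connected \'etale Galois cover $V'\ra V$ splits all the covers $[q]^{-1}(g)$, $g\in G$.

Over a dense open subset, $V'\ra U$ is a universal homeomorphism followed by a connected \'etale cover. As $F$ is Hilbertian \cite[Thm.~13.4.2]{FJ}, the fibre $V'_u$ is a single point for a dense set of $u\in U(F)$. The decomposition group at $v$ is then the whole Galois group. Hence every $\kappa(v)$-point of $[q]^{-1}(g)$ over $v$ extends to a section over $V$. If $g(v)=0$, this gives $h\in G$ with $qh=g$ and $h(v)=0$. The kernel is thus finitely generated and $q$-divisible, hence finite.
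\end{proof}

The next result combines this with Weil's classical argument for generic curves. N\'eron's theorem is applied to class groups in a similar way in \cite{Ko2} and \cite{Ji}.

\begin{prop}\label{curve}
Let $X$ be a regular surface, and $X\ra S$ a birational morphism onto a normal surface $S$ embedded in a projective space. Let $H$ be the hyperplane class and $R$ the union of the contracted curves. Let $\tilde X$ be the blow-up of closed points $x_1,\dots,x_t\in X\setminus R$, $t\geq0$, with exceptional divisor $E$. Regard the space $W$ of forms of degree $m$ vanishing at the $x_i$ as a space of sections of $mH-E$.

For $m\gg0$, a Zariski dense set of forms in $W$ define regular, geometrically connected curves $C\subset\tilde X\setminus R$ with the following property: every class in $\Pic(\tilde X_\kb)$ that is trivial on $\bar C$ is numerically equivalent to a rational combination of curves in $R_\kb$.
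\end{prop}

\begin{proof}
For $m\gg0$ the space $W$ embeds the blow-up of $S$ at the $x_i$. A general member is therefore regular, geometrically connected, and disjoint from $R$. Choose an infinite, finitely generated field of definition $F\subset k$ and a finite separable extension $F'$ of $F$, so large that every numerical class on $\tilde X_\kb$ has a multiple defined over $F'$. This is possible by the theorem of the base.

\emph{The generic member.} Work over $F'$, and view $W$ as an affine space. Put $X^\circ=\tilde X\setminus R$. The universal divisor $\mathcal C\subset X^\circ\times W$ is a vector bundle over $X^\circ$. So it is regular and $\Pic(\mathcal C)=\Pic(X^\circ)$. Its generic fibre $\mathcal C_\eta$ over $W$ is a regular projective curve.

By Benoist \cite[Th\'eor\`emes 0.1 and 0.4]{Be}, the forms of degree $m\geq2$ that fail to cut out an irreducible curve on the integral surface $(S_\kb)_{\rm red}$ lie in a closed set of codimension at least $m-1$. For $m\gg0$ this set meets $W$ in a set $\Delta_1$ of codimension at least three. The forms whose divisor contains a geometric component of $E$ make up a set $\Delta_2\subset W$ of codimension at least two. The fibres of $\mathcal C\ra W$ have dimension at most two over $\Delta_1$ and dimension one elsewhere. They are geometrically irreducible outside $\Delta_1\cup\Delta_2$.

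The preimage of $\Delta_1\cup\Delta_2$ thus contains no divisor. Consequently, a prime divisor of $\mathcal C$ that does not dominate $W$ is, as a set, the preimage of a hypersurface, and has a principal multiple. It follows that a class in $\Pic(\tilde X_{F'})$ which is trivial on $\mathcal C_\eta$ has a multiple supported on $R$.

\emph{Specialization.} Over a finite extension of $F'(W)$ there is a smooth, geometrically connected, projective curve mapping onto $\mathcal C_\eta$. Spread it out to a smooth family $\mathcal D\ra V$, mapping to the universal divisor, where $V$ is finite over a dense open subset $U\subset W_F$. Apply \ref{neron} to the relative Jacobian. Let $C$ be the curve given by one of the resulting points $u\in U(F)$.

If $L\in\Pic(\tilde X_{F'})$ is trivial on $C_{F'}$, it defines a section of the Jacobian that vanishes at $v$, hence is torsion. So a multiple of $L$ is trivial on the generic fibre of $\mathcal D$. Taking norms, a multiple is trivial on $\mathcal C_\eta$. Therefore a multiple of $L$ is supported on $R$.

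\emph{Classes over $\kb$.} Let $L\in\Pic(\tilde X_\kb)$ be trivial on $\bar C$. Passing to a multiple, we may assume that it is trivial on $C_\kb$ and numerically equivalent to some $L_0\in\Pic(\tilde X_{F'})$. Spread out $L$ and its trivialization over a finitely generated $F'$-subalgebra of $\kb$, and specialize to a closed point. This gives a class with the same two properties over a finite extension $F''$ of $F'$. Its norm to $F'$ is trivial on $C_{F'}$ and numerically equivalent to $[F'':F']L_0$. The previous step now applies.
\end{proof}

For smooth curves, Koll\'ar \cite[\S2]{Ko2} conjectured that independence of the following kind holds for `most' members of a linear system. We need only existence.

\begin{prop}\label{points}
Let $C$ be a regular, geometrically connected, projective curve, and $P\subsetneq\Jac(\bar C)$ an abelian subvariety. Let $G\subset\Pic(\bar C)$ be generated by $P(\kb)$ and finitely many classes. Let $L_0,\dots,L_s\in\Pic(C)$ be very ample, with pull-backs in $G$. Then there are pairwise disjoint reduced divisors $B_j\in|L_j|$ such that every divisor on $C^s$, supported on $\bigcup B_j^s$ and with class in $G$, is an integral combination of the $B_j^s$.
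\end{prop}

\begin{proof}
It suffices to treat one class $L$, with a divisor avoiding a given finite set. Indeed, we can then choose the $B_j$ in turn, each time adjoining to $G$ the points already chosen, and examine a relation from the last index downwards.

Let $U\subset H^0(C,L)$ be a dense open set of sections which cut out, on the integral curve $(C_\kb)_{\rm red}$, distinct smooth points $p_1,\dots,p_d$ outside the given set. Let $V\ra U_\kb$ be a connected \'etale Galois cover on which these points become morphisms $p_i:V\ra\bar C$. The triples consisting of two distinct smooth points and a section vanishing at both form a vector bundle over an irreducible base. Hence the Galois group is doubly transitive on the $p_i$, and each $p_i$ is dominant.

Put $J=\Jac(\bar C)/P\neq0$. Fix $o\in\bar C(\kb)$, and let $\psi:\Pic(\bar C)\ra J(\kb)$ send $D$ to the class of $D-\deg(D)o$. Consider the vectors $c\in\ZZ^d$ for which $\sum c_i\psi(p_i):V\ra J$ is constant. Their $\QQ$-span is Galois stable and contains $(1,\dots,1)$. It is not all of $\QQ^d$, because $\psi(p_1)$ is not constant. By double transitivity it is the line through $(1,\dots,1)$.

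The group $\psi(G)$ is finitely generated. So $V$, $J$, the maps $\psi(p_i)$ and the elements of $\psi(G)$ are defined over a finite extension of an infinite, finitely generated field of definition $F\subset k$ for $C$, $L$ and $U$. Apply \ref{neron} to $J\times V$, and let $B$ be the divisor of a resulting point $u\in U(F)$. Its pull-back $\sum p_i(v)$ to $\bar C$ is reduced, so $B$ is reduced, and divisors supported on $B^s$ keep their coefficients under pull-back.

Suppose that $\sum c_ip_i(v)$ has class $\gamma\in G$. The section $\sum c_i\psi(p_i)-\psi(\gamma)$ vanishes at $v$, so it is torsion. By the preceding discussion, all $c_i$ are equal.
\end{proof}

\section{A lattice written with weighted squares}

Here is the numerical part of the construction. The linear forms $a_j$ below will be multiplicities along divisors $B_j$, and the weights $d_j$ will give the degrees of these divisors.

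\begin{lem}\label{lattice}
Let $\Lambda$ be an admissible lattice of rank $r$, and put $s=r(r+1)$. Let $b,d,e$ be integers with $b,d>0$ and $d-e$ odd. Then there are linear forms $\ell,a_1,\dots,a_s:\Lambda\ra\ZZ$ and integers $d_j\geq b$ such that
$$
\lambda^2=d\,\ell(\lambda)^2-\sum_j d_ja_j(\lambda)^2,\qquad
e\,\ell(\lambda)=\sum_j d_ja_j(\lambda)
$$
for all $\lambda\in\Lambda$. Moreover, $a_1,\dots,a_r$ is a basis of the dual group, and $a_{r+i}=-a_i$ for $1\leq i\leq r$.
\end{lem}

\begin{proof}
Assume $r\geq1$. Choose a basis $v_1,\dots,v_r$ whose first $r-1$ members span a negative definite sublattice. Unless $\Lambda$ is even, we can arrange that $v_1^2$ is odd. This is clear if $r=1$ or if some $v_i^2$ with $i<r$ is odd. Otherwise $v_r^2$ is odd, and we replace the pair $(v_1,v_r)$ by $(nv_1+v_r,v_1)$ with $n\gg0$.

For $i<r$ choose non-zero, pairwise orthogonal vectors $u_i\in\ZZ v_1+\dots+\ZZ v_i$. For a large even integer $n$ put
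$$
w_1=v_1,\qquad w_i=nu_{i-1}+v_i+\epsilon_iv_1\quad(2\leq i\leq r),
$$
where $\epsilon_i\in\{0,1\}$ makes $w_i^2$ even. The change of basis is unitriangular, so the $w_i$ form a basis. For $i\geq2$ we have $w_i^2=n^2u_{i-1}^2+O(n)$, whereas $w_i\cdot w_j=O(n)$ for all $i\neq j$. We can thus fix $n$ such that
$$
-w_i^2\geq2\sigma_i+2b\quad\text{for }i\geq2,\qquad\text{where}\quad
\sigma_i=\sum_{j\neq i}\bigl(2b+|w_i\cdot w_j|\bigr).
$$

Let $x_i$ be the coordinates in this basis. As the $a_j$ we take the forms $x_i$, $-x_i$, and $x_i\pm x_j$ for $i<j$. Put $\ell=hx_1$, with $h\gg0$ and $h\equiv w_1^2\pmod2$. Give $x_i\pm x_j$ the weight $b+\max(0,\mp w_i\cdot w_j)$. This accounts for the mixed terms of the quadratic identity. These forms contribute $\sigma_ix_i^2$ to the weighted sum of squares, and $\tau_ix_i$ to the weighted sum, where $|\tau_i|\leq\sigma_i$ and $\tau_i\equiv\sigma_i\pmod 2$. The weights $p_i,m_i$ of $x_i,-x_i$ must then satisfy
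$$
\begin{aligned}
p_1+m_1&=dh^2-w_1^2-\sigma_1,&\quad p_1-m_1&=eh-\tau_1,\\
p_i+m_i&=-w_i^2-\sigma_i,&\quad p_i-m_i&=-\tau_i\qquad(i\geq2).
\end{aligned}
$$
In each row the two right-hand sides have the same parity, so the solutions are integers. They are at least $b$ by the choice of $n$ and $h$.
\end{proof}

\section{A surface with prescribed Picard group}

We now prove Theorem \ref{A}, so $k$ is not locally finite. The construction carries along a finite group $T$. It is zero for Theorem \ref{A}, and will be used in the next section.

\begin{atom}\label{necessary}
The implication (c)$\Rightarrow$(a) is trivial. Assume (a), and choose a regular surface $X'$ dominating $X$ and $Z$ \cite{Li}. Then $\N(Z)$ is a sublattice of $\N(X')$. By the Hodge index theorem, its intersection with the orthogonal complement of an ample class is negative definite, so it is admissible. Intersection numbers on $X'$ are degrees of zero-cycles, which push forward to $X$. This proves (b).

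We also note that the index of a regular surface can be computed on any dense open subset, and so is unchanged by blow-ups. Indeed, a closed point lies on a curve that is regular there and meets the open set. On the normalization of this curve, the point is linearly equivalent to a divisor supported over the open set.
\end{atom}

\begin{atom}\label{test}
Let $X$ be a regular surface of index $\delta$. Let $R\subset X$ be either empty, in which case $S=X$, or a regular, geometrically connected curve with a contraction $X\ra S$ to a projective surface. Let $T\subset\Pic(S)$ be a finite subgroup. A regular, geometrically connected curve $C\subset X\setminus R$ is a \emph{test curve} if $T$ is trivial on $C$ and the following hold:

(i) Every class in $\Pic(X_\kb)$ that is trivial on $\bar C$ is numerically equivalent to a rational multiple of $R$.

(ii) If $R$ is empty, the kernel of $\Pic^\tau(X^s)\ra\Pic(C^s)$ is $T$, and $H^1(X,\O_X)\ra H^1(C,\O_C)$ is injective.

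(iii) If $R$ is not empty, $\Pic(C)$ contains a class of degree $\delta$, and there is $M\in\Pic(S)$ with $M^2>0$ and $(M^2-M\cdot C)/\delta$ odd.

\smallskip
\emph{For $T=0$, a test curve exists after blowing up, on $X$ and $S$, finitely many closed points outside $R$.} If $R$ is empty, use \ref{restrict} and \ref{curve} with $t=0$. Otherwise, first blow up a point $y\notin R$ with $\deg(y)/\delta$ odd, and let $E_y$ be the exceptional curve. Choose a very ample class $H$ on the new surface $S$, and points $x_i\notin R\cup E_y$ whose degrees have greatest common divisor $\delta$. Apply \ref{curve} with $m$ even. The exceptional curve over $x_i$ has degree $\deg(x_i)$ on $C$, so a class of degree $\delta$ exists. For $M=E_y+2nH$ with $n\gg0$ we have $M^2>0$, $M^2\equiv-\deg(y)\pmod{2\delta}$, and $M\cdot C=mM\cdot H\in2\delta\ZZ$.
\end{atom}

\begin{atom}\label{first}
Now let $X$ and $\Lambda$ satisfy (b), and let $r$ be the rank of $\Lambda$. Let $T\subset\Pic(X)$ be a finite subgroup for which test curves exist after blowing up, as just shown for $T=0$. Blowing up closed points, we may assume that $\N(X)$ has rank at least $r^2+2$, and that $X$ contains a test curve $C_0$ for the empty curve.

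Choose a class $A_0$ such that $A_0-C_0$ is very ample, $(A_0-C_0)\cdot C_0>\deg\omega_{C_0}$, and a section of $A_0$ cuts out a reduced divisor on $C_0$. Blow up this divisor. We obtain a regular surface $X_1$ containing the strict transform $R\simeq C_0$, with
$$
R|_R=(C_0-A_0)|_{C_0}.
$$
By \ref{contract} there is a contraction $X_1\ra S$ of $R$ to a projective surface, and $T\subset\Pic(S)$ by \ref{descend}. After further blow-ups outside $R$, for which we keep the notation, there is a test curve $C\subset X_1\setminus R$. Let $M\in\Pic(S)$ be as in (iii).

Numerically trivial classes on $X_1^s$ come from $X^s$, so (ii) for $C_0$ gives $\Pic^\tau(S^s)=T$. A class on $S^s$ that is trivial on $C^s$ is numerically a multiple of $R$ by (i). It is also orthogonal to $R$, hence numerically trivial. Thus
\begin{equation}\label{kernel}
\ker\bigl(\Pic(S^s)\ra\Pic(C^s)\bigr)=T.
\end{equation}
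\end{atom}

\begin{atom}\label{rank}
Let $P\subset\Jac(\bar C)$ be the abelian subvariety that is the image of $\Pic^\circ((X_1)_\kb)$. Let $Q$ be the quotient of $\Pic(\bar C)$ by $P(\kb)$ and the image of $\Pic(S^s)$, tensored with $\QQ$. We claim that \emph{the image of $\Pic(X)$ spans a subspace of $Q$ of dimension at least $r^2+1$}.

Suppose that $D\in\Pic(X)$ vanishes in $Q$. By (i) for $C$, there are integers $n>0$ and $a$, and a class $M'\in\Pic(S^s)$, such that $nD-M'-aR$ is numerically trivial on $X_1^s$. It therefore comes from some $\tau\in\Pic^\tau(X^s)$. Restricting to $R$, we see that $nD-a(C_0-A_0)-\tau$ is trivial on $C_0^s$. By (i) for $C_0$, the class $D$ is numerically a rational multiple of $C_0-A_0$. The claim follows.

An ample class on $S$ has positive degree on $C$ and vanishes in $Q$. Hence the classes of degree zero in $\Pic(C)$ already span a subspace of dimension at least $r^2+1$. In particular $P\neq\Jac(\bar C)$.
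\end{atom}

\begin{atom}\label{second}
Choose $b>0$ such that all classes of degree at least $b$ on $C$ are very ample. Apply \ref{lattice} to $\Lambda$ with its form divided by $\delta$, and with $d=M^2/\delta$ and $e=M\cdot C/\delta$. Let $\lambda_1,\dots,\lambda_r$ be the basis dual to $a_1,\dots,a_r$.

There are $r^2$ indices $j$ with $r<j\leq s$. For these, choose classes $L_j\in\Pic(C)$ of degree $\delta d_j$ that are linearly independent in $Q$. This is possible by (iii) and \ref{rank}: start with any class of the right degree, and add a class of degree zero if necessary. For $1\leq i\leq r$ put
$$
L_i=\ell(\lambda_i)M|_C-\sum_{j>r}a_j(\lambda_i)L_j .
$$
The linear identity in \ref{lattice} gives $\deg L_i=\delta d_i$. By construction,
\begin{equation}\label{relation}
\sum_{j=1}^s a_j(\lambda)L_j=\ell(\lambda)M|_C\qquad\text{for all }\lambda\in\Lambda.
\end{equation}

Ample classes generate $\Pic(X_1)$. By \ref{rank}, there is thus an ample class $A$ on $X_1$ whose image in $Q$ is outside the span of the $L_j$. Replacing $A$ by a multiple, we may assume that $A-C$ is very ample, that $H^1(X_1,A-C)=0$, that $(A-C)\cdot C>\deg\omega_C$, and that
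$$
L_0=A|_C-(L_1+\dots+L_s)
$$
is very ample. The classes $L_0,L_{r+1},\dots,L_s$ are independent in $Q$.

Let $G\subset\Pic(\bar C)$ be generated by the $L_j$ and the image of $\Pic((X_1)_\kb)$. It is finitely generated modulo $P(\kb)$. Choose $B_j\in|L_j|$ as in \ref{points}. The reduced divisor $B=B_0+\dots+B_s$ is cut out on $C$ by a section of $A$. Let $X_2\ra X_1$ be its blow-up, $E_j$ the exceptional divisor over $B_j$, and $C'$ the strict transform of $C$. By \ref{contract} and \ref{patch} we can contract both $C'$ and $R$. Let $Z$ be the resulting normal surface.
\end{atom}

\begin{atom}\label{compute}
We compute $\Pic(Z^s)$. The classes on $X_2^s$ that descend along $R$ are the classes on the blow-up of $S^s$ at $B^s$. They can be written uniquely as $M'-\sum c_xE_x$, where $M'\in\Pic(S^s)$ and $x$ runs through the points of $B^s$. By \ref{descend}, such a class descends to $Z^s$ if and only if
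$$
M'|_{C^s}\sim\sum c_xx .
$$
In that case $c_x$ has a constant value $c_j$ on each $B_j^s$, by the choice of the $B_j$. Put $\lambda=c_1\lambda_1+\dots+c_r\lambda_r$. Subtracting (\ref{relation}) gives
$$
\bigl(M'-\ell(\lambda)M\bigr)|_{C^s}=c_0L_0+\sum_{j>r}\bigl(c_j-a_j(\lambda)\bigr)L_j .
$$
The left side vanishes in $Q$. Hence $c_0=0$ and $c_j=a_j(\lambda)$ for all $j\geq1$, and then $M'-\ell(\lambda)M\in T$ by (\ref{kernel}). Conversely, the elements of $T$ and the classes
$$
M_\lambda=\ell(\lambda)M-\sum_{j=1}^sa_j(\lambda)E_j
$$
descend to $Z$. The homomorphism $\lambda\mapsto M_\lambda$ is injective, even modulo numerical equivalence, and
$$
M_\lambda^2=\delta\Bigl(d\,\ell(\lambda)^2-\sum_j d_ja_j(\lambda)^2\Bigr)=\lambda^2 .
$$
Thus $\Pic(Z^s)=\Pic(Z)\simeq T\oplus\Lambda$ and $\N(Z)\simeq\Lambda$.

The group $H^1(Z,\O_Z)$ embeds into $H^1(X_2,\O_{X_2})=H^1(X,\O_X)$ and restricts to zero on $R\simeq C_0$. It vanishes by (ii). Every class on $Z$ has degree zero on the curves over $B_0$, so $Z$ is not projective. It is regular outside two points, and both must be singular by Zariski's criterion. This proves Theorem \ref{A}.

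Note that for $\lambda\neq0$ one of the numbers $a_j(\lambda)$ is negative, so $M_\lambda$ is not nef. Hence every morphism from $Z$ to a projective scheme is constant, even when $\Lambda$ contains vectors of positive square.
\end{atom}

\section{A surface with torsion classes}

Let $k$ be algebraically closed and not locally finite. By \ref{first}--\ref{compute}, the first part of Theorem \ref{B} follows once we find test curves for a group $T\neq0$ of order invertible in $k$. We shall obtain them as images of curves on an \'etale cover. Let $X,R,S,T$ be as in \ref{test}.

\begin{atom}\label{cover}
Blow up a point outside $R$, with exceptional curve $E$. The group $T$ defines a connected \'etale Galois cover $S'\ra S$, with group $G=\operatorname{Hom}(T,k^\times)$. Let $\pi:Y\ra X$ be its pull-back, and $R_Y=\pi^{-1}(R)$. The kernel of $\pi^*$ on $\Pic(X)$ is $T$, and $\pi^*$ is injective on $H^1(X,\O_X)$.

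The preimage of $E$ is a disjoint union of curves $E_g=gE_1$, $g\in G$. Subtracting $E_1$ from the pull-back of a sufficiently ample class on $S$, we get a very ample class $H$ on $S'$ and an integer $a$ with
\begin{equation}\label{translate}
gH\cdot E_g=a+1,\qquad gH\cdot E_h=a\quad(g\neq h).
\end{equation}
Embed $S'$ by $H$. Fix points $x_0,y_0\in Y\setminus R_Y$ in different orbits. Take $m$ so large that \ref{restrict} applies to $S'$, and that \ref{curve} applies to $Y\ra S'$, both with no base points and with the base points $x_0,gx_0,y_0,gy_0$ for each $g\neq1$. We also take $m\geq4$.

The divisor $\Gamma$ of a general form of degree $m$ is smooth and disjoint from $R_Y$. It contains no three points of an orbit, since this imposes three conditions and the orbits form a surface. It meets each $g\Gamma$, $g\neq1$, transversally, since a tangency imposes four conditions and the tangent directions form a threefold. Let $U$ be the open set of such forms.

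The curve $\pi(\Gamma)$ has only nodes, and $\Gamma$ is its normalization. Blow up the nodes, and let $C\simeq\Gamma$ be the strict transform. The exceptional curve $F_\nu$ over a node $\nu$ cuts out a divisor $D_\nu=x+gx$ on $\Gamma$. We call $\{g,g^{-1}\}$ the \emph{type} of $\nu$. The sum of the $D_\nu$ of this type is $\sum h\Gamma|_\Gamma$, where $h$ runs through the set $\{g,g^{-1}\}$. There are at least two nodes of each type, as $\Gamma\cdot g\Gamma\geq m^2$.

The group $T$ is trivial on $C$, and (ii) follows from \ref{restrict}. For (iii), let $M$ be the sum of some $F_\nu$ and a large even multiple of an ample class on the blow-up of $S$. Then $M^2$ is positive and odd, and $M\cdot C$ is even. It remains to choose $\Gamma$ such that (i) holds.
\end{atom}

\begin{atom}
Shrink $U$ so that the quotient $\mathcal J$ of the relative Jacobian of the curves $\Gamma$ by the image of $\Pic^\circ(Y)$ is an abelian scheme. Let $V\ra U$ be a connected \'etale Galois cover on which the nodes become sections. A pair $(L,c)$, with $L\in\Pic(Y)$ and $c=(c_\nu)$ a vector of integers, defines a section $L|_\Gamma-\sum c_\nu D_\nu$ of $\mathcal J$ over $V$, provided that this class has degree zero. Call the pair a \emph{relation} if the section is torsion.

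These sections depend on $L$ only through the finitely generated group $\NS(Y)$, so they are all defined over one finitely generated field. By \ref{neron}, there is a member $\Gamma$ such that every pair with $L|_\Gamma\sim\sum c_\nu D_\nu$ is a relation. To prove (i) for this member, it suffices to show: \emph{if $L\in\Pic(X)$ and $(\pi^*L,c)$ is a relation, then $c=0$ and $L$ is numerically a multiple of $R$.}

We first show that in any relation $c$ is constant on each type. For $g,h\neq1$, let $I_{g,h}$ consist of the triples $(x,y,f)$, where $x,y\in Y\setminus R_Y$ lie in different orbits and $f$ is a form of degree $m$ vanishing at $x,gx,y,hy$. This is a vector bundle over an irreducible base. So the Galois group of $V\ra U$ is transitive on ordered pairs of distinct nodes of two given types, equal or not. For each type, consider the rational vectors supported on that type with sum zero. By the transitivity, they form non-trivial irreducible representations, and different types give non-isomorphic ones.

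The vectors $c$ occurring in relations form a Galois stable group. If one of them is not constant on each type, their $\QQ$-span contains one of these representations. Then there is a relation with $\sum c_\nu D_\nu=n(D_\nu-D_{\nu'})$, where $n>0$ and $\nu\neq\nu'$ have the same type $\{g,g^{-1}\}$. Passing to a multiple, we find $L'\in\Pic(Y)$ and $n>0$ such that
$$
n(x+gx-y-gy)-L'|_\Gamma
$$
lies in the image of $\Pic^\circ(Y)$ for all $(x,y,f)\in I_{g,g}$ with $f\in U$. Since $\Pic^\circ(Y)$ is proper, this condition is closed on the irreducible open part of $I_{g,g}$ where $\Gamma$ is smooth. So it holds on all of that part. But it fails for the curve provided by \ref{curve} with base points $x_0,gx_0,y_0,gy_0$. Indeed, it would give a class on the blow-up of these points which is trivial on the curve and has non-zero degree on an exceptional curve. This contradiction shows that $c$ is constant on each type.

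Now let $(\pi^*L,c)$ be a relation. Write $c_g$ for the value of $c$ on the type of $g$, and put $c_1=0$. On every member $\Gamma$ in $U$, a multiple of $\pi^*L-m\sum c_g\,gH$ restricts into the image of $\Pic^\circ(Y)$. By \ref{curve} without base points, this class is numerically a combination of curves in $R_Y$. Intersecting with $E_h$ and using (\ref{translate}), we get
$$
L\cdot E=m\Bigl(a\sum_gc_g+c_h\Bigr)\qquad\text{for all }h\in G.
$$
Hence $c_h=c_1=0$ for all $h$. Pushing forward to $X$ shows that $L$ is numerically a multiple of $R$. This proves (i).
\end{atom}

\begin{atom}
For the second part of Theorem \ref{B}, it remains to check necessity. Let $Z$ be a normal surface birational to $X$, in characteristic zero. The quotient of $\NS(Z)$ by its torsion is $\N(Z)$, which is admissible by \ref{necessary}. The torsion subgroup is $\Pic^\tau(Z)/\Pic^\circ(Z)$. It lifts to a subgroup of $\Pic^\tau(Z)$, because $\Pic^\circ(Z)$ is divisible. Finally, pull-back to a common resolution embeds $\Pic^\tau(Z)$ into $\Pic^\tau(X)$.
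\end{atom}

\begin{atom}\label{ptorsion}
The first part of Theorem \ref{B} fails for $p$-torsion in characteristic $p$. Let $X$ be an ordinary abelian surface, and $T\simeq(\ZZ/p)^2$ the $p$-torsion of $\Pic(X)$. The logarithmic differentials attached to $T$ span $H^0(X,\Omega^1_X)$, so $T$ is not trivial on the normalization of any curve in $X$. Suppose that $Z$ is normal and birational to $X$, and that $\Pic(Z)$ contains $T$. On a common resolution, every curve contracted in $Z$ is then contracted in $X$. So $Z\dashrightarrow X$ is a morphism, and $\Pic(Z)\supset\Pic(X)$ is not finitely generated.
\end{atom}

\section{A variety without invertible sheaves}

We finish with Theorem \ref{C}. In dimension at least three the centres of our blow-ups are connected, and no arithmetic is required. We replace $k$ by its algebraic closure in $K$, which does not affect local finiteness.

\begin{atom}
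Proper curves are projective, and so are normal surfaces over locally finite fields. In these cases the Picard group is not zero. If $n=2$ and $k$ is not locally finite, apply Theorem \ref{A} with $\Lambda=0$ to a regular model, which exists by \cite{Li}.

If a normal model $Z$ has at most one singular point, choose a non-empty affine open subset containing the singular locus. Its complement is non-empty, of pure codimension one, and contained in the regular locus. It therefore supports a non-zero effective Cartier divisor, and $\Pic(Z)\neq0$.
\end{atom}

\begin{atom}
Now let $n\geq3$, and let $X$ be a normal projective model. Blowing up regular closed points, we may assume that $\N(X)$ has rank at least three. Fix a very ample class $H$. By \ref{bertini}, we can choose $D_i\in|m_iH|$, with $m_2>m_1$ both large enough for \ref{restrict}, such that $D_1$ and $B=D_1\cap D_2$ are reduced and $B$ has codimension two. Then $D_2$ is reduced too: it has no embedded points, and each of its components contains a generic point of $B$, where $D_2$ is regular.

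By Grothendieck's connectedness theorem \cite[XIII, \S2]{SGA2}, the $D_i$ are geometrically connected in codimension one. So every ample divisor on $D_i$, in particular $B$, is geometrically connected.

Let $X'$ be the blow-up of $B$, with exceptional divisor $E$. The strict transforms $D_i'=D_i-E$ are disjoint and isomorphic to the $D_i$. By \ref{blowup}, every class on $X'^s$ has the form $L+cE$, and it restricts to $L+cD_2$ on $(D_1')^s$. By \ref{restrict} and symmetry,
$$
\ker\bigl(\Pic(X'^s)\ra\Pic((D_1')^s)\bigr)=\ZZ D_2',\qquad
\ker\bigl(\Pic(X'^s)\ra\Pic((D_2')^s)\bigr)=\ZZ D_1'.
$$

The group $\N(X')$ has rank at least four, and $D_1',D_2'$ are independent in it because $m_1\neq m_2$. Choose ample classes $A_1,A_2$ such that $D_1',D_2',A_1,A_2$ are independent. Passing to multiples, we may assume that $A_i-D_i'$ is very ample, and that a section of $A_i$ cuts out a reduced Cartier divisor $B_i$ on $D_i'$. Let $X''$ be the blow-up of $B_1\cup B_2$, with geometrically connected exceptional divisors $E_1,E_2$. By \ref{contract} and \ref{patch}, we can contract the strict transforms of $D_1'$ and $D_2'$. We obtain a normal proper model $Z$.

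A class on $Z^s$ pulls back to a class $L-c_1E_1-c_2E_2$, with $L\in\Pic(X'^s)$, which is trivial on both contracted divisors. Thus $L-c_iA_i$ is trivial on $(D_i')^s$, and
$$
L\in(c_1A_1+\ZZ D_2')\cap(c_2A_2+\ZZ D_1').
$$
By independence, $c_1=c_2=0$ and $L=0$. Hence $\Pic(Z^s)=0$, and so $\Pic(Z)=0$.

If $X$ is regular, we can take $D_1$ and $B$ regular. Then $D_2$ is regular along its ample divisor $B$, so it has only finitely many singular points. By \ref{bertini} we can take $B_1$ and $B_2$ regular as well. Then $X''$ is regular, and $Z$ is regular outside two points. This completes the proof of Theorem \ref{C}.
\end{atom}

\end{document}
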